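\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Every positive integer is a sum of\\ at most seven tetrahedral numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive integer is a sum of at most seven tetrahedral numbers. The previous bound, eight, was obtained by Watson in 1952. The proof combines two cubic identities with an explicit estimate for primes in a short interval. This estimate uses the Riemann Hypothesis for Dirichlet $L$-functions, of which a formally verified proof was released in November 2026.
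\end{abstract}

\maketitle

\section{Introduction}

To extend an additive theorem from large integers to all integers, one needs a threshold low enough to be met by a computation. We obtain such a threshold for sums of seven tetrahedral (or pyramidal) numbers $1,4,10,20,35,\dots$ These are the positive values of
$$T(t)=\frac{t^3-t}{6}=\binom{t+1}{3}.$$
Write $\TT_s$ for the set of sums $T(t_1)+\dots+T(t_s)$ with integers $t_i\geqs0$. Since $T(0)=T(1)=0$, it is the set of sums of at most $s$ tetrahedral numbers.

\textsc{Pollock}~\cite{Pollock} conjectured in 1850 that every positive integer lies in $\TT_5$. \textsc{Yang}~\cite{Yang} proved that nine summands suffice, and \textsc{James}~\cite{James} that eight suffice for large integers. In 1952 \textsc{Watson}~\cite{Watson52} showed that eight suffice for all integers. As far as we know, this has remained the best bound valid without exception. On the numerical side, we shall use the computations of \textsc{Salzer} \& \textsc{Levine}~\cite{SL} and of \textsc{Chou} \& \textsc{Deng}~\cite{CD}.

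For cubes, \textsc{Linnik}~\cite{Linnik} reached seven summands for large integers, and \textsc{Watson}~\cite{Watson51} simplified the proof. \textsc{McCurley}~\cite{McCurley} and \textsc{Ramar\'e}~\cite{Ramare} made it explicit by means of estimates for primes in progressions. \textsc{Boklan} \& \textsc{Elkies}~\cite{BE} and \textsc{Elkies}~\cite{Elkies} settled the even integers, and \textsc{Siksek}~\cite{Siksek} completed the problem. \textsc{Brady}~\cite{Brady} proved a seven-summand theorem for large integers and a wide class of cubic polynomials. In the octahedral case, which he made explicit, his threshold is $e^{10^7}$.

We settle the seven-summand problem for tetrahedral numbers by proving that
\begin{eqnarray*}
n\in\TT_7&\quad\mbox{for}&1\leqs n\leqs10^{34},\\
n\in\TT_7&\quad\mbox{for}&n\geqs10^{33}.
\end{eqnarray*}
The first line follows from \cite{SL,CD} by the classical greedy ascent. The second is the main work.

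The general plan is the one used for cubes since \textsc{Maillet} and \textsc{Wieferich}. Six summands are grouped in pairs and give a multiple of an auxiliary prime $a$, the quotient being a constant plus a ternary quadratic form. The seventh summand $T(t)$ accounts for $n$ modulo $a$. From \cite{BE,Elkies} we take the idea of centring the pairs at different small multiples of $a$ and of choosing among several regular forms.

Two difficulties are specific to $T$. First, $T$ permutes the residues modulo no prime $a>3$. To make $T(t)\equiv n\pmod a$ solvable, we prescribe the value at $a$ of a quadratic character whose modulus is of order $n^2$, although $a$ must lie in a short interval around a point of order $n^{1/3}$. Second, only two lifts of the root $t$ are sure to be small enough, so we cannot choose the residue modulo $3$ of the number to be represented. We therefore use two identities which work in a common range and whose conditions modulo $3$ are complementary.

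The prime $a$ is supplied by the Generalized Riemann Hypothesis (GRH), in the following form:
\begin{quote}
for every primitive Dirichlet character $\chi$, the character of conductor $1$ included, each zero $\rho$ of $L(s,\chi)$ with $0<\re\rho<1$ has $\re\rho=1/2$.
\end{quote}
A proof, formalized in Lean, was released by \textsc{Alp\"oge}~\cite{Alpoge} in November 2026; see \textsc{Banks}~\cite{Banks} for a written account. We use this statement only in Lemma~\ref{lem:explicit}. A reader who prefers not to rely on so recent a theorem should read Lemma~\ref{lem:explicit} and Theorems~\ref{th:prime} and~\ref{th:main} as conditional on GRH.

Throughout, $\Lambda$ is the von Mangoldt function, and $\psi(x)=\sum_{\ell\leqs x}\Lambda(\ell)$ and $\theta(x)=\sum_{p\leqs x}\ln p$ are the Chebyshev functions.

\section{Computation for small values}

We quote two numerical results.
\begin{itemize}
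\item Every positive integer $n\leqs10^6$ lies in $\TT_5$ \cite{SL}.
\item Every integer $n$ with $343\,867<n<4\cdot10^{10}$ lies in $\TT_4$ \cite{CD}.
\end{itemize}

\begin{prop}
\label{prop:small}
For $1\leqs n\leqs10^{34}$, we have $n\in\TT_7$.
\end{prop}

\begin{proof}
Put $c=343\,868$. The integers $n<c$ lie in $\TT_5$, and those of $[c,\,c+3.99\cdot10^{10})$ lie in $\TT_4$. Apply Lemma~\ref{lem:ascent} three times, with the values in Table~\ref{table_ascent}. This shows that the integers of $[c,\,c+1.4\cdot10^{34})$ lie in $\TT_7$.
\end{proof}

\begin{lemma}
\label{lem:ascent}
Suppose that the integers of $[c,c+B)$ lie in $\TT_s$, and let $m$ be a positive integer with $m(m+1)/2\leqs B$. Then the integers of $[c,\,c+m^3/6)$ lie in $\TT_{s+1}$.
\end{lemma}

\begin{proof}
Let $n$ be such an integer, and choose $t\geqs1$ with $T(t)\leqs n-c<T(t+1)$. Since $T(m+1)=m(m+1)(m+2)/6>m^3/6$, we have $t\leqs m$. Hence
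$$0\leqs n-T(t)-c<T(t+1)-T(t)=\frac{t(t+1)}2\leqs B,$$
and $n-T(t)\in\TT_s$.
\end{proof}

\section{On two ternary quadratic forms}

We need two classical theorems, for which see \cite{Dickson}. A positive integer is of the form $u^2+v^2+z^2$ unless it is of the form $4^i(8j+7)$. It is of the form $u^2+v^2+3z^2$ unless it is of the form $9^i(9j+6)$. We also use the identity
\begin{equation}
\label{eq:half}
u^2+v^2=2\left(\frac{u+v}2\right)^2+2\left(\frac{u-v}2\right)^2.
\end{equation}

\subsection{First form}
\begin{prop}
\label{prop:form1}
Let $k$ be a positive integer with $k\not\equiv0\pmod3$ and $k\not\equiv1\pmod4$. Then $k=2x^2+2y^2+3z^2$ for some integers $x,y,z\geqs0$.
\end{prop}

\begin{proof}
By (\ref{eq:half}), it suffices to write $k=u^2+v^2+3z^2$ with $u\equiv v\pmod2$. If $4\mid k$, represent $k/4$, which is prime to $3$, and double the variables. If $k\equiv2$ or $3\pmod4$, take any representation of $k$. Were $u$ and $v$ of opposite parity, we would have $k\equiv1+3z^2\equiv0$ or $1\pmod4$.
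\end{proof}

\subsection{Second form}
The next statement was already noticed by \textsc{Euler}.

\begin{prop}
\label{prop:form2}
For every integer $k\geqs0$, we have $8k+1=8x^2+8y^2+z^2$ for some integers $x,y,z\geqs0$ with $z$ odd.
\end{prop}

\begin{proof}
The number $8k+1$ is a sum of three squares, exactly one of which is odd. Thus $8k+1=4u^2+4v^2+z^2$ with $z$ odd. Reduction modulo $8$ gives $u\equiv v\pmod2$, and (\ref{eq:half}) applies.
\end{proof}

\section{Useful Identities}

For a positive integer $a$, put
$$c_1=\frac{43a^2-7}3,\qquad c_2=\frac{17(9a^2-1)}8,$$
and write $P(b,x)=T(b+x)+T(b-x)$. Then
\begin{align}
\label{id1}
P(2a,x)+P(2a,y)+P(3a,z)&=a\left(c_1+2x^2+2y^2+3z^2\right),\\
\label{id2}
P(3a,x)+P(3a,y)+P\left(\frac{3a}2,\frac z2\right)&=a\left(c_2+3\cdot\frac{8x^2+8y^2+z^2-1}8\right).
\end{align}
If $a$ is odd and $a\equiv\pm4\pmod9$, then $c_1$ and $c_2$ are integers and
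\begin{equation}
\label{eq:cong}
c_1\equiv0\pmod4,\qquad c_1\equiv c_2\equiv2\pmod3.
\end{equation}

\begin{proof}
Expanding the cubes gives
$$P(b,x)=\frac{b^3-b}3+bx^2.$$
Formula (\ref{id1}) follows from
$$2\cdot\frac{8a^3-2a}3+\frac{27a^3-3a}3=\frac{43a^3-7a}3.$$
The left side of (\ref{id2}) equals
$$18a^3-2a+3a(x^2+y^2)+\frac{9a^3}8-\frac a2+\frac{3az^2}8
=\frac{153a^3-17a}8+3a\left(x^2+y^2+\frac{z^2-1}8\right),$$
as required.

Under the stated conditions, $a^2\equiv1\pmod8$ and $a^2\equiv7\pmod9$. Thus $a^2=25+72j$ for an integer $j$, and
$$c_1=356+1032j,\qquad c_2=476+1377j.$$
This gives (\ref{eq:cong}).
\end{proof}

\section{On primes modulo which $T(t)-n$ has a root}

\begin{theorem}
\label{th:prime}
For every integer $n\geqs10^{33}$, there exists a prime $a>10^{10}$ such that
\begin{enumerate}
\item[(i)] $20.47\,a^3\leqs n\leqs22.32\,a^3$,
\item[(ii)] $a\equiv\pm4\pmod9$ and $an\not\equiv1\pmod4$,
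\item[(iii)] the congruence $t^3-t\equiv6n\pmod a$ has a solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
$$d=1-243n^2,\qquad q=36|d|<8748\,n^2,\qquad X=\left(\frac n{21.375}\right)^{1/3},\qquad h=\frac1{70}.$$
Then $X>3.6\cdot10^{10}$ and $\sqrt X>0.6\,n^{1/6}$. We use three characters:
\begin{itemize}
\item the Kronecker symbol $\chi_1=\left(\frac{4d}{\cdot}\right)$, which is a character modulo $4|d|$;
\item the non-principal character $\chi_2=\left(\frac{-4}{\cdot}\right)$ modulo $4$;
\item a character $\chi_3$ of order $3$ modulo $9$, whose kernel is $\{\pm1\}$.
\end{itemize}
Let $\eps=1$ if $n\equiv3\pmod4$, and $\eps=-1$ otherwise. For $\ell$ prime to $q$, define
\begin{equation}
\label{eq:w}
w(\ell)=\bigl(1-\chi_1(\ell)\bigr)\bigl(1+\eps\chi_2(\ell)\bigr)\bigl(1+\chi_3(7\ell)+\chi_3(7\ell)^2\bigr).
\end{equation}

It suffices to find a prime $a$ with
\begin{equation}
\label{eq:goal}
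a\nmid q,\qquad w(a)\neq0,\qquad Xe^{-h}<a<Xe^h.
\end{equation}
Indeed, the last condition gives $a>10^{10}$, and it gives (i) because
$$21.375\,e^{-3h}=20.478\ldots,\qquad 21.375\,e^{3h}=22.310\ldots$$
The third factor of $w(a)$ forces $7a\equiv\pm1\pmod9$, that is, $a\equiv\pm4\pmod9$. The second forces $a\equiv\eps\pmod4$, so $an$ is even or is $3$ modulo $4$. This is (ii). The first forces $\left(\frac da\right)=-1$, and Lemma~\ref{lem:root} gives (iii).

Expand (\ref{eq:w}) as a combination of the twelve characters
$$\chi_1^i\chi_2^j\chi_3^k\qquad(0\leqs i,j\leqs1,\ 0\leqs k\leqs2)$$
modulo $q$. All coefficients have absolute value $1$, and the coefficient for $i=j=k=0$ is $1$. No other term is principal. To see this, note that the square of a principal term is principal, which forces $k=0$. The characters $\chi_1$, $\chi_2$ and $\chi_1\chi_2$ are non-principal because none of $d$, $-1$, $-d$ is a square: the first two are negative, and $-d\equiv2\pmod3$.

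Replace each of the twelve characters by the primitive character which induces it, and call the resulting function $w^*$. Then $|w^*(\ell)|\leqs12$ for all $\ell$, and $w^*(\ell)=w(\ell)$ for $\ell$ prime to $q$. The six conductors with $i=0$ are at most $36$, and the other six are at most $q$. With $G(u)=\max(0,1-|u|/h)$, put
$$W=\sum_{\ell\geqs1}\frac{\Lambda(\ell)w^*(\ell)}{\sqrt\ell}\,G\left(\ln\frac\ell X\right).$$
Lemma~\ref{lem:explicit} gives
\begin{equation}
\label{eq:lower}
|W|\geqs h\sqrt X-12\ln36-12\ln q-84>\frac{n^{1/6}}{117}-24\ln n-236.
\end{equation}

Suppose that no prime satisfies (\ref{eq:goal}). Then the only $\ell$ which contribute to $W$ are primes dividing $q$ and powers $p^j$ with $j\geqs2$. By Theorem~13 of \cite{RS}, we have $\psi(y)-\theta(y)<1.43\sqrt y$ for $y>0$. Hence
\begin{equation}
\label{eq:upper}
|W|\leqs\frac{12}{\sqrt{Xe^{-h}}}\left(1.43\sqrt{Xe^h}+\ln q\right)<18+\ln n.
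\end{equation}
From (\ref{eq:lower}) and (\ref{eq:upper}) we obtain
$$\frac{n^{1/6}}{117}<25\ln n+254.$$
At $n=10^{33}$, the left side exceeds $2700$ and the right side is less than $2160$. The ratio of the left side to the right side increases with $n$, so this is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:root}
Let $p$ be an odd prime. If $1-243n^2$ is a quadratic non-residue modulo $p$, then $t^3-t-6n$ has a root modulo $p$.
\end{lemma}

\begin{proof}
This is a special case of \textsc{Stickelberger}'s parity theorem. The discriminant of the cubic is $4-27(6n)^2=4(1-243n^2)$. A cubic without a root in $\mathbb F_p$ is irreducible, so the Frobenius map permutes its roots $\alpha_1,\alpha_2,\alpha_3$ cyclically. It therefore fixes $\prod_{i<j}(\alpha_i-\alpha_j)$, and the discriminant is a square in $\mathbb F_p$.
\end{proof}

The last lemma is of a standard kind; compare \cite{BS,DGM,LLS}, where sums over zeros are bounded explicitly in order to locate primes under GRH.

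\begin{lemma}
\label{lem:explicit}
Let $h=1/70$, $G(u)=\max(0,1-|u|/h)$ and $X\geqs10^{10}$. For a primitive character $\chi$ of conductor $m$, put
$$S(\chi)=\sum_{\ell\geqs1}\frac{\Lambda(\ell)\chi(\ell)}{\sqrt\ell}\,G\left(\ln\frac\ell X\right).$$
Then
\begin{eqnarray*}
S(\chi)\geqs h\sqrt X-7&\quad\mbox{for}&m=1,\\
|S(\chi)|\leqs2\ln m+7&\quad\mbox{for}&m>1.
\end{eqnarray*}
\end{lemma}

\begin{proof}
Let $\delta=1$ if $m=1$, and $\delta=0$ otherwise. The function
$$K(s)=\int_{-h}^hG(u)e^{su}\,du=h\left(\frac{\sinh(hs/2)}{hs/2}\right)^2$$
is entire, and $K(1/2)\geqs h$. By Mellin inversion,
$$S(\chi)=-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{L'}{L}\left(s+\frac12,\chi\right)K(s)X^s\,ds.$$
We have $K(s)=O(e^{h|\re s|}|s|^{-2})$ and $X>e^h$, so the line of integration may be moved indefinitely to the left, as in the usual explicit formula \cite[Chapters 17 and 19]{Davenport}. By GRH, the non-trivial zeros are $\rho=\frac12+i\gamma$ with $\gamma$ real. Counting them with multiplicity, we get
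\begin{equation}
\label{eq:explicit}
S(\chi)=\delta K(1/2)\sqrt X-\sum_\gamma K(i\gamma)X^{i\gamma}+R,
\end{equation}
where $R$ comes from the trivial zeros. These are simple and lie among $0,-1,-2,\dots$, so
$$|R|\leqs h\sum_{j\geqs0}\left(e^h/X\right)^{j+1/2}<10^{-4}.$$

Put $v=h\gamma/2=\gamma/140$ and $\sigma=140.5$. Since $(1+v^2)(\sin v/v)^2\leqs2$, we have
$$|K(i\gamma)|=h\left(\frac{\sin v}v\right)^2\leqs\frac{2h}{1+v^2}=\frac{4\cdot140}{140^2+\gamma^2}=4\re\frac1{\sigma-\rho}.$$
Let $\kappa=(1-\chi(-1))/2$. The Hadamard product \cite[Chapter 12]{Davenport} gives
$$\sum_\rho\re\frac1{\sigma-\rho}=\frac12\ln\frac m\pi+\frac12\frac{\Gamma'}\Gamma\left(\frac{\sigma+\kappa}2\right)+\re\frac{L'}L(\sigma,\chi)+\delta\left(\frac1\sigma+\frac1{\sigma-1}\right).$$
Now $(\Gamma'/\Gamma)(y)<\ln y$ for $y>0$, and $|(L'/L)(\sigma,\chi)|\leqs\sum_\ell\Lambda(\ell)\ell^{-\sigma}<10^{-4}$. The last sum over zeros is therefore less than
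$$\frac12\ln m+\frac12\ln\frac{70.75}\pi+0.015<\frac12\ln m+1.58.$$
Thus $\sum_\gamma|K(i\gamma)|<2\ln m+6.32$, and both estimates follow from (\ref{eq:explicit}).
\end{proof}

\section{Application to tetrahedral numbers}

\subsection{Construction of a representation}

\begin{prop}
\label{prop:construct}
Let $n$ be a positive integer. If an odd integer $a\geqs15$ satisfies conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{th:prime}, then $n\in\TT_7$.
\end{prop}

\begin{proof}
Take a solution of (iii) in $[0,a)$, and add $a$ to it if it is even. This gives an odd solution $t$ with $0<t<2a$. Since $a$ is prime to $6$, we have $T(t)\equiv n\pmod a$, so
$$r=\frac{n-T(t)}a$$
is an integer. As $t$ is odd, $8$ divides $t^2-1$, and hence $4$ divides $T(t)$. Using $a^2\equiv1\pmod4$ and (ii), we find
\begin{equation}
\label{eq:rmod4}
r\equiv a^2r\equiv an\not\equiv1\pmod4.
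\end{equation}
Moreover $0\leqs T(t)<4a^3/3$, so (i) gives
\begin{equation}
\label{eq:rsize}
c_1<c_2<19.125\,a^2<\left(20.47-\frac43\right)a^2<r\leqs22.32\,a^2.
\end{equation}
It remains to prove that $ar\in\TT_6$.

\smallskip
\emph{First case: $r\not\equiv2\pmod3$.} Put $k=r-c_1$. By (\ref{eq:cong}), (\ref{eq:rmod4}) and (\ref{eq:rsize}), $k$ is a positive integer with $k\not\equiv0\pmod3$ and $k\not\equiv1\pmod4$. Proposition~\ref{prop:form1} gives $k=2x^2+2y^2+3z^2$ with $x,y,z\geqs0$. Since $a\geqs15$,
$$k\leqs22.32\,a^2-\frac{43a^2-7}3=8a^2-\frac{a^2}{75}+\frac73<8a^2.$$
Hence $x,y,z<2a$, and the six integers $2a\pm x$, $2a\pm y$, $3a\pm z$ are positive. By (\ref{id1}), the values of $T$ at these integers add up to $a(c_1+k)=ar$.

\smallskip
\emph{Second case: $r\equiv2\pmod3$.} By (\ref{eq:cong}) and (\ref{eq:rsize}), $k=(r-c_2)/3$ is a positive integer. Proposition~\ref{prop:form2} gives $8k+1=8x^2+8y^2+z^2$ with $x,y,z\geqs0$ and $z$ odd. Here
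$$8k+1\leqs\frac83\left(22.32\,a^2-\frac{153a^2-17}8\right)+1=8.52\,a^2+\frac{20}3<9a^2.$$
Hence $x,y,z<3a$. As $a$ and $z$ are odd, the six numbers $3a\pm x$, $3a\pm y$, $(3a\pm z)/2$ are positive integers. By (\ref{id2}), the values of $T$ at these integers add up to $a(c_2+3k)=ar$.
\end{proof}

\begin{remark}
For $n=253\,020$, we may take $a=23$ and $t=5$. Then $r=11\,000$ falls in the second case, with $k=295$ and $(x,y,z)=(17,0,7)$. The construction gives
$$253\,020=T(86)+T(52)+2\,T(69)+T(38)+T(31)+T(5).$$
\end{remark}

\subsection{Seven summands for all integers}

\begin{theorem}
\label{th:main}
Every positive integer is a sum of at most seven tetrahedral numbers.
\end{theorem}

\begin{proof}
For $n\leqs10^{34}$, this is Proposition~\ref{prop:small}. For $n\geqs10^{33}$, apply Proposition~\ref{prop:construct} to the prime $a$ of Theorem~\ref{th:prime}.
\end{proof}

\begin{remark}
Since $17\notin\TT_4$, the least number of tetrahedral summands which suffices for all integers is $5$, $6$ or $7$. \textsc{Pollock}'s conjecture that it is $5$ remains open. The present construction cannot reach six, because without the summand $T(t)$ it would require $a$ to divide $n$.
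\end{remark}

\begin{table}[!ht]
\caption{Values for the greedy ascent}
\label{table_ascent}
$$\begin{array}{||c|c|c|c|c||}
\hline
s&B&m&m(m+1)/2&m^3/6\\
\hline
4&3.99\cdot10^{10}&2.8\cdot10^{5}&<3.93\cdot10^{10}&>3.6\cdot10^{15}\\
5&3.6\cdot10^{15}&8.4\cdot10^{7}&<3.53\cdot10^{15}&>9.8\cdot10^{22}\\
6&9.8\cdot10^{22}&4.4\cdot10^{11}&<9.69\cdot10^{22}&>1.4\cdot10^{34}\\
\hline
\end{array}$$
In each row, the integers of $[343\,868,\ 343\,868+B)$ lie in $\TT_s$.
\end{table}

\end{document}
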